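\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\U{\mathbb{U}}
\def\M{\mathcal{M}}
\def\CC{\mathcal{C}}
\def\A{\mathcal{A}}
\def\HH{\mathcal{H}}
\def\xx{\mathbf{x}}
\def\yy{\mathbf{y}}
\def\zz{\mathbf{z}}
\def\rr{\mathbf{r}}
\def\uu{\mathbf{u}}
\def\vv{\mathbf{v}}
\def\ww{\mathbf{w}}
\def\one{\mathbf{1}}
\def\dd{\mathrm{d}}
\def\ee{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sgn}{sgn}

\title{Eventual positivity and the exact exponential drop\\ for symmetric rational functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the signs and growth of the coefficients of $1/Q$ for symmetric multilinear $Q$ in $d$ variables. For the Gillis--Reznick--Zeilberger denominator $1-e_1+ce_d$ with $d\ge4$, we prove that all but finitely many coefficients are positive if and only if $c<(d-1)^{d-1}$, with sharp explicit thresholds. For $c>d!$ this positivity was known only near the diagonal. At the critical value $c=(d-1)^{d-1}$ we find the diagonal asymptotics in every dimension. In particular we determine the exact drop in exponential growth for all even $d$, previously computed only for $d=4$. For general $Q$ and any $d\ge 3$, we characterize when the diagonal is eventually positive and stays so under perturbation. We also extend the asymptotic formulae and the exponential drop beyond the special families.
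\end{abstract}

\section{Introduction}

Let $\M_d$ be the space of symmetric multilinear polynomials in $d$ variables, that is, the span of the elementary symmetric functions $e_0,\dots,e_d$. For nonconstant $Q\in\M_d$, always normalized by $Q(\mathbf 0)=1$, write
\[
F(\xx)=\frac1{Q(\xx)}=\sum_{\rr}a_\rr\xx^\rr,\qquad \delta_n=a_{n,\dots,n}.
\]
We ask when the diagonal $\delta_n$, or the whole array $a_\rr$, is positive with finitely many exceptions, and how fast $\delta_n$ grows. Baryshnikov, Melczer, Pemantle and Straub~\cite{BMPS} approached these questions for two families through analytic combinatorics in several variables (ACSV). We strengthen their theorems in three ways: from directions near the diagonal to all coefficients, from an inequality at criticality to an asymptotic formula, and from the two families to the class $\M_d$.

\subsection{Previous results on positivity}

Gillis, Reznick and Zeilberger~\cite{GRZ} introduced the GRZ family
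\[
F_{c,d}=\frac1{1-e_1+c\,e_d},\qquad c\in\R,
\]
and conjectured that for $d\ge4$ its coefficients are nonnegative when $c\le d!$. After computer-assisted work in small dimensions by Kauers~\cite{Kauers} and Pillwein~\cite{Pillwein}, the conjecture was settled by Yu~\cite{Yu}. Beyond $d!$ the coefficient $\delta_1=d!-c$ is negative. Straub and Zudilin~\cite{SZ} suggested that the diagonal nevertheless remains eventually positive for all $c$ below
\[
c_*=(d-1)^{d-1}.
\]
This is proved in~\cite[Theorem~9]{BMPS}. For $c<c_*$, eventual positivity holds in some conical neighborhood of the diagonal, and for $c>c_*$ the diagonal takes both signs infinitely often. Theorem~7 of that paper is the corresponding statement for diagonals in $\M_3$.

\subsection{Previous results at criticality}

At $c=c_*$ the variety $\{Q=0\}$ has a quadratic cone point. Such points are analyzed in~\cite{BP}; see~\cite{Huang} for applications to two symmetric examples. For even $d\ge4$ their contribution vanishes, as in the theory of lacunas for hyperbolic equations~\cite{ABG}. Accordingly, the rate $\limsup_n|\delta_n|^{1/(dn)}$ tends to $d-1$ as $c\to c_*$ but is strictly smaller at $c_*$ \cite[Theorems~11 and~12]{BMPS}. Baryshnikov, Melczer and Pemantle~\cite{BMP} developed the underlying topology and found the asymptotics for $d=4$. There, two complex critical points contribute with an integer multiplicity, which they determined by computer to be~$3$.

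\subsection{Present results}

Our first result settles both forms of eventual positivity throughout the GRZ family.

\begin{theorem}\label{th:GRZ}
Let $d\ge4$.
\begin{enumerate}
\item[(i)] All but finitely many coefficients of $F_{c,d}$ are positive if and only if $c<c_*$.
\item[(ii)] The diagonal of $F_{c,d}$ is eventually positive if and only if either $c<c_*$, or $c=c_*$ and $d\equiv3\pmod4$. At $c=c_*$ it is eventually negative if $d\equiv1\pmod 4$, and takes both signs infinitely often if $d$ is even.
\end{enumerate}
\end{theorem}

Part (i) comes from an exact statement. With $|\rr|=r_1+\dots+r_d$, put
\[
\ell(\rr)=|\rr|-(d-1)\min_i r_i,\qquad
c_m=c_*\prod_{t=-1}^{d-3}\Bigl(1-\frac{t}{(d-1)m}\Bigr).
\]
Then $\ell(\rr)\ge|\rr|/d$. Pairing the factors $t=\pm1$ shows that, for $d\ge4$ and real $m\ge 1$, the number $c_m$ increases strictly from $c_1=d!$ to the limit $c_*$.

\begin{theorem}[sharp thresholds]\label{th:sharp}
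Let $d\ge4$ and let $m\ge2$ be an integer. The coefficients of $F_{c,d}$ with $\ell(\rr)>(d-1)(m-1)$ are all positive if and only if $c<c_m$. The coefficient $a_{m,\dots,m,1}$, which is one of them, has the sign of $c_m-c$.
\end{theorem}

The analogue for $m=1$, with weak inequalities, is the GRZ conjecture. We do not use it.

Now consider general $Q\in\M_d$, and let $q(x)=Q(x,\dots,x)$ be its \emph{codiagonal}. Let $\rho$ be the least modulus of a root of $q$, and let $E$ be the set of \emph{minimal roots}, those of modulus $\rho$.

\begin{theorem}\label{th:robust}
Let $d\ge3$ and let $Q\in\M_d$ be real. The following are equivalent.
\begin{enumerate}
\item[(i)] The diagonal of $1/\widehat Q$ is eventually positive for every real $\widehat Q\in\M_d$ in some neighborhood of $Q$.
\item[(ii)] Every $\alpha\in E$ is real and simple, and satisfies $\alpha^d>0$.
\end{enumerate}
\end{theorem}

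This rests on an asymptotic formula whose hypotheses involve only $q$. Call $Q$ \emph{circular} if $q$ has $d$ roots of modulus $\rho$, counted with multiplicity. All complex powers below are principal.

\begin{theorem}\label{th:asym}
Let $d\ge3$. Suppose that $Q\in\M_d$ is not circular and that its minimal roots are simple or double. Then
\[
\delta_n=\sum_{\alpha\in E}\alpha^{-dn}\,n^{-\beta_\alpha}\bigl(C_\alpha+O(1/n)\bigr).
\]
For a simple root,
\[
\beta_\alpha=\frac{d-1}2,\qquad
C_\alpha=\frac{-\sqrt d}{\alpha q'(\alpha)}(2\pi\lambda_\alpha)^{-(d-1)/2},\qquad
\lambda_\alpha=1-\frac{\alpha q''(\alpha)}{(d-1)q'(\alpha)},
\]
and $\re\lambda_\alpha>0$. For a double root, $\beta_\alpha=d-2$, with $C_\alpha=0$ if $d$ is even and
\[
C_\alpha=(-1)^{(d-3)/2}\,\frac{\Gamma(d/2-1)\,(d-1)^{(d-1)/2}\,d^{\,2-d/2}}{\pi^{d/2}\,\alpha^2q''(\alpha)}
\]
if $d$ is odd.
\end{theorem}

Circular denominators must be excluded: for $Q=1-e_d$ all roots are simple, yet $\delta_n=1$.

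\subsection{Exponential drop}

The drop is not special to the GRZ family.

\begin{theorem}\label{th:drop}
Let $d\ge4$ be even. If $Q\in\M_d$ is not circular and all its minimal roots are double, then $\limsup_n|\delta_n|^{1/(dn)}<1/\rho$.
\end{theorem}

Examples with $d=4$ are the Lewy--Askey denominator $1-e_1+\frac23e_2$, where $q=(1-2x)^2$, and the Kauers--Zeilberger denominator $1-e_1+2e_3+4e_4$, where $q=(1-2x-2x^2)^2$. For the GRZ family we determine the drop exactly.

\begin{theorem}[asymptotics at criticality]\label{th:exact}
Let $d\ge4$ be even, and let $\zeta$ be the root of $\xi^d-d\xi+d-1$ of least modulus in the open upper half-plane. The diagonal of $F_{c_*,d}$ satisfies
\[
\delta_n=-\frac{2(d-1)^{(d+1)/2}}{\sqrt d}\cdot\frac{(d-1)^{dn}}{(2\pi n)^{(d-1)/2}}
\left(\re\frac{(\zeta^{-1}-1)^{(d-3)/2}}{\zeta^{dn+1}}+O\Bigl(\frac{|\zeta|^{-dn}}n\Bigr)\right).
\]
Moreover $\zeta^d\notin\R$, and $\limsup_n|\delta_n|^{1/(dn)}=(d-1)/|\zeta|$.
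\end{theorem}

The leading term is $-(d-1)$ times the sum of the simple-root expressions of Theorem~\ref{th:asym} at $\zeta/(d-1)$ and its conjugate. Thus the multiplicity $3$ of~\cite{BMP} becomes $d-1$ in general. For $d=4$ we have $\zeta=-1+i\sqrt2$ and recover their formula.

Theorems~\ref{th:GRZ} and~\ref{th:robust} have no exceptional cases. Theorem~\ref{th:asym} does: we do not obtain asymptotics for circular $Q$ or for minimal roots of multiplicity three or more. We also leave open the exact rate in Theorem~\ref{th:drop} outside the GRZ family.

Section~\ref{sec:ACSV} sets up a residue integral, from which Theorems~\ref{th:robust} and~\ref{th:asym} are deduced in Section~\ref{sec:Md}. Section~\ref{sec:GRZ} proves Theorem~\ref{th:sharp} and derives Theorem~\ref{th:GRZ} from the other results. Section~\ref{sec:lacuna} proves Theorems~\ref{th:drop} and~\ref{th:exact}.

\section{ACSV}\label{sec:ACSV}

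We follow the general method of~\cite{PW}. In~\cite{BMPS} the Grace--Walsh--Szeg\H{o} theorem is used to show that $Q$ has no zero in the open polydisk of radius $\rho$. We need to know the zeros on its boundary as well. For this we keep track of multiplicities in the classical proof by Laguerre's polar derivatives.

\begin{lemma}\label{lem:GWS}
Suppose that $Q\in\M_d$ is not circular, $Q(\zz)=0$, and $|z_j|\le\rho$ for all $j$. Then there is a root $\alpha\in E$, of multiplicity $m_\alpha$, such that fewer than $m_\alpha$ coordinates of $\zz$ differ from $\alpha$.
\end{lemma}

\begin{proof}
Rescale so that $\rho=1$. We prove the following claim by induction on $k$. Let $P\in\M_k$, with complex coefficients, have a codiagonal $p$ with no zeros in the open unit disk and fewer than $k$ on the unit circle, counted with multiplicity. Let $\zz$ lie in the closed unit polydisk. Suppose that for each zero $\alpha$ of $p$ on the circle, at least $m_\alpha$ coordinates of $\zz$ differ from $\alpha$. Then $P(\zz)\ne0$.

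The case $k=1$ is clear. For $k\ge2$ we may write $p(x)=\prod_{j=1}^k(1-t_jx)$ with all $|t_j|\le1$ and $|t_1|<1$; some $t_j$ may vanish. Put $w=z_k$. The codiagonal of $P(\cdot,w)\in\M_{k-1}$ is
\[
p_w(x)=p(x)+\frac{w-x}k\,p'(x)=p(x)\cdot\frac1k\sum_{j=1}^k\frac{1-t_jw}{1-t_jx}.
\]
Let $|x|\le1$, $x\ne w$ and $p(x)\ne0$. The map $t\mapsto(1-tw)/(1-tx)$ sends the open unit disk onto an open disk or half-plane $K$ not containing $0$. All terms of the sum lie in $\overline K$ and the first lies in $K$, so their mean is nonzero. Also $p_w(w)=p(w)$. Hence every zero of $p_w$ in the closed disk is a zero of $p$.

By the first expression for $p_w$, a zero $\alpha\ne w$ of $p$ loses exactly one unit of multiplicity. A zero at $w$ keeps its multiplicity, since this is less than $k$. Therefore $(z_1,\dots,z_{k-1})$ satisfies the condition on coordinates for $p_w$. If $p_w$ has fewer than $k-1$ zeros on the circle, induction applies. Otherwise no multiplicity was lost, so $p_w=a(x-w)^{k-1}$ with $a\neq0$. Then $P(\zz)=a\prod_{j<k}(z_j-w)$, which is nonzero by the condition on coordinates.
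\end{proof}

For the rest of this section, assume the hypotheses of Theorem~\ref{th:asym}. Let
\[
\U=\{\uu\in\C^d:|u_j|=1\text{ for all }j,\ u_1\cdots u_d=1\}.
\]
We use local coordinates $\uu=\uu_0e^{i\ww}$, where $\ww$ lies in the Euclidean hyperplane $\sum w_j=0$ of $\R^d$. The Haar probability measure is $\dd\uu=\dd\ww/((2\pi)^{d-1}\sqrt d)$. Since $\int\uu^\rr\,\dd\uu=0$ unless $\rr$ is diagonal,
\begin{equation}\label{eq:avg}
\delta_n=\int_\U[s^N]F(s\uu)\,\dd\uu,\qquad N=dn.
\end{equation}

Write $\one=(1,\dots,1)$. Comparing codiagonals gives
\begin{equation}\label{eq:taylor}
Q(\alpha\one+\yy)=\sum_{k=0}^d\frac{(d-k)!}{d!}\,q^{(k)}(\alpha)\,e_k(\yy).
\end{equation}
For each $\alpha\in E$ there are $d$ pairs $(s_0,\uu_0)\in\C\times\U$ with $s_0\uu_0=\alpha\one$, and all have $s_0^N=\alpha^N$. Near one of them put $s=s_0e^\sigma$. Terms linear in $\ww$ vanish by symmetry, so \eqref{eq:taylor} yields
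\begin{equation}\label{eq:local}
Q(s\uu)=q(\alpha e^\sigma)+\frac{\ww\cdot\ww}{2d}\Bigl(\frac{\alpha^2q''(\alpha)}{d-1}-\alpha q'(\alpha)\Bigr)+O\bigl(|\ww|^2(|\ww|+|\sigma|)\bigr).
\end{equation}
By Lemma~\ref{lem:GWS}, every solution of $Q(s\uu)=0$ with $|s|\le\rho$ has $|s|=\rho$ and is of one of three kinds.

\paragraph{Smooth critical points.} Here $s\uu=\alpha\one$ with $\alpha$ simple. By \eqref{eq:local}, the nearby solutions form a graph
\begin{equation}\label{eq:saddle}
\sigma=\frac{\lambda_\alpha}{2d}|\ww|^2+O(|\ww|^3).
\end{equation}
Write $q=(1-x/\alpha)\prod_{j=1}^{d-1}(1-t_jx)$. Then
\[
\lambda_\alpha=\frac1{d-1}\sum_{j=1}^{d-1}\frac{1+t_j\alpha}{1-t_j\alpha}.
\]
All $|t_j\alpha|\le1$, and one inequality is strict because $Q$ is not circular. Hence $\re\lambda_\alpha>0$.

\paragraph{Cone points.} Here $s\uu=\alpha\one$ with $\alpha$ double. Put $B=\alpha^2q''(\alpha)$ and $\nu=(d(d-1))^{-1/2}$. The leading part of \eqref{eq:local} is $\frac B2(\sigma^2+\nu^2\,\ww\cdot\ww)$. Substitute $\ww=\tau\vv$ and $\sigma=\tau\xi$, with $\tau\in\R$ and $\vv$ in the unit sphere $S^{d-2}$. Then $Q/\tau^2=\frac B2(\xi^2+\nu^2)+O(\tau)$ is analytic. The implicit function theorem gives a smooth solution $\xi(\tau,\vv)$ for $|\tau|<\ee$, with $\xi(0,\vv)=i\nu$.

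Over a small $\ww=\tau\vv\ne\mathbf 0$ there are exactly two small roots $\sigma$. They come from $(\tau,\vv)$ and $(-\tau,-\vv)$. So the pairs $(\tau,\vv)$ with $\tau\ne0$, of either sign, parametrize bijectively the nearby solutions other than the cone point. On them,
\begin{equation}\label{eq:cone}
\sigma=i\nu\tau+O(\tau^2),\qquad \partial_\sigma Q=i\nu B\tau\,(1+O(\tau)),\qquad \dd\ww=|\tau|^{d-2}\,\dd\tau\,\dd\vv.
\end{equation}

\paragraph{Noncritical points.} Up to permutation, $s\uu=(\alpha,\dots,\alpha,z)$ with $\alpha$ double and $z\ne\alpha$. By \eqref{eq:taylor}, the gradient of $Q$ there is a nonzero multiple of $(1,\dots,1,0)$. Thus $s$ is a simple root and is locally an analytic function of $\ww$. At the point, $\dd\log s=i\,\dd w_d/(d-1)\ne0$.

\begin{prop}\label{pr:residue}
There is a $\rho_1>\rho$ with the following properties. Let $\CC$ be the set of solutions $(s,\uu)\in\C\times\U$ of $Q(s\uu)=0$ with $|s|\le\rho_1$, with each cone point replaced by its sphere $\{\tau=0\}$. Then $\CC$ is a compact manifold with boundary in $\{|s|=\rho_1\}$, and
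\begin{equation}\label{eq:residue}
\delta_n=\int_\CC s^{-N}\eta+O(\rho_1^{-N}),\qquad \eta=-\frac{\dd\uu}{s\,\partial_sQ(s\uu)}.
\end{equation}
Here the complement of the spheres is oriented by projection to $\U$.
\end{prop}

\begin{proof}
By compactness and the local descriptions, there is a $\rho_2>\rho$ such that all roots $s$ with $|s|\le\rho_2$ are simple, except at cone points. By Sard's theorem, choose a regular value $\rho_1\in(\rho,\rho_2)$ of $|s|$ on this set of solutions. This gives the first assertion.

For $\uu$ near any given point of $\U$, expand the circle in Cauchy's formula for $[s^N]F(s\uu)$ to a fixed radius in $(\rho_1,\rho_2)$ on which there is no root. The integral over that circle and the residues at roots with $|s|>\rho_1$ are $O(\rho_1^{-N})$, uniformly in $\uu$ by compactness. Inserting the other residues in \eqref{eq:avg} gives \eqref{eq:residue}. The integral converges at the cone points by \eqref{eq:cone}, since $d\ge3$.
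\end{proof}

\section{Symmetric multilinear functions of $d$ variables}\label{sec:Md}

\begin{proof}[Proof of Theorem~\ref{th:asym}]
Split \eqref{eq:residue} by a fine smooth partition of unity on $\CC$. Pieces supported in $|s|>\rho$ are exponentially smaller than $\rho^{-N}$. Near a noncritical point we have $|s|\ge\rho$ and $\dd\log s\ne0$, so repeated integration by parts gives $O(\rho^{-N}N^{-K})$ for every $K$.

For a simple root $\alpha$, apply Laplace's method with the complex phase \eqref{eq:saddle} \cite[Theorem~7.7.5]{Hormander}. The $d$ points over $\alpha$ contribute
\[
\frac{\sqrt d}{(2\pi)^{d-1}}\cdot\frac{-\alpha^{-N}}{\alpha q'(\alpha)}\Bigl(\frac{2\pi}{n\lambda_\alpha}\Bigr)^{(d-1)/2}\bigl(1+O(1/n)\bigr),
\]
as claimed.

For a double root, \eqref{eq:cone} shows that the contribution is
\[
-\frac{\sqrt d}{(2\pi)^{d-1}}\cdot\frac{\alpha^{-N}}{i\nu B}\int_{S^{d-2}}\int_\R e^{-N\sigma}(\sgn\tau)^d\,\tau^{d-3}\chi(\tau,\vv)\,\dd\tau\,\dd\vv,
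\]
where $\chi$ is smooth, supported near $\tau=0$, and $\chi(0,\vv)=1$. On its support, $\re\sigma\ge0$ and $\partial_\tau\sigma\ne0$. Integration by parts gives, uniformly in $\vv$ and for every $K$,
\[
\int_\R e^{-N\sigma}\tau^{d-3}\chi\,\dd\tau=O(N^{-K}),\qquad
\int_0^\infty e^{-N\sigma}\tau^{d-3}\chi\,\dd\tau=\frac{(d-3)!}{(i\nu N)^{d-2}}\bigl(1+O(1/N)\bigr).
\]
For even $d$ the contribution is therefore negligible. For odd $d$ the two half-lines contribute equally, and
\[
C_\alpha=-\frac{2\sqrt d\,(d-3)!}{(2\pi i\nu)^{d-1}d^{\,d-2}B}\cdot\frac{2\pi^{(d-1)/2}}{\Gamma((d-1)/2)},
\]
the last factor being the area of $S^{d-2}$. The duplication formula $\sqrt\pi\,(d-3)!=2^{d-3}\Gamma(d/2-1)\Gamma((d-1)/2)$ turns this into the stated constant.
\end{proof}

We shall use the following observation more than once. If $\vartheta\notin\pi\Z$, the sequence $\cos(n\vartheta+\varphi)$ has mean $0$ and mean square $1/2$. Hence
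\begin{equation}\label{eq:cos}
\liminf_n\cos(n\vartheta+\varphi)<0<\limsup_n\cos(n\vartheta+\varphi).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{th:robust}]
Assume (ii). There are at most two minimal roots, all simple, so $Q$ is not circular. For $\alpha\in E$ the number $\lambda_\alpha$ is real, hence positive. Also $\alpha q'(\alpha)<0$, because $q>0$ between $0$ and $\alpha$. All leading terms in Theorem~\ref{th:asym} are thus positive. Condition (ii) is open, since simple real roots stay simple and real under real perturbation. This proves (i).

Suppose that (ii) fails, and write $q=\prod_{j=1}^d(1-t_jx)$. If some minimal root is nonreal or multiple, we may number the $t_j$ so that $t_1$ has maximal modulus and $t_2=\overline{t_1}$. Replace these two by an arbitrarily close conjugate pair of larger modulus with nonreal $d$th powers. The minimal roots are now one simple conjugate pair. By Theorem~\ref{th:asym} and \eqref{eq:cos}, the new diagonal is negative infinitely often.

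In the remaining case $d$ is odd and some minimal root is negative. Moving it slightly toward $0$ makes it the only minimal root, and the new diagonal eventually alternates in sign.
\end{proof}

\section{The Gillis--Reznick--Zeilberger classes}\label{sec:GRZ}

From now on put $D=d-1\ge3$. Each coefficient of $F_{c,d}$ is an alternating sum, which we shall view as a divided difference. After a M\"obius change of variable, the function being differenced splits into factors whose divided differences are all nonnegative. The facts about divided differences that we use are classical; see~\cite{deBoor}.

Fix an integer $m\ge2$. We regard functions of $y\ge m$ as functions of $v=-1/y$, and write $v_j=-1/j$ for integers $j\ge m$. Since $v_i-v_j=(i-j)/(ij)$, divided differences in $v$ are given by
\begin{equation}\label{eq:dd}
[v_j,\dots,v_{j+k}]f=j(j+1)\cdots(j+k)\sum_{i=0}^k\frac{(-1)^{k-i}}{i!\,(k-i)!}\,(j+i)^{k-1}f(j+i).
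\end{equation}
Let $\A$ be the set of $f$ for which \eqref{eq:dd} is nonnegative for all $j\ge m$ and $k\ge0$. It is a convex cone, closed under pointwise limits. It is closed under products by the Leibniz rule
\begin{equation}\label{eq:leibniz}
[v_j,\dots,v_{j+k}](fg)=\sum_{i=0}^k[v_j,\dots,v_{j+i}]f\cdot[v_{j+i},\dots,v_{j+k}]g,
\end{equation}
and hence under $f\mapsto e^f$. By the mean value theorem, $\partial_v^kf\ge0$ on $y\ge m$ implies that the divided differences of order $k$ are nonnegative.

\begin{lemma}\label{lem:phi}
The function $\phi(y)=c_m^{-y}\,\Gamma(Dy-D+2)/\Gamma(y)^D$ belongs to $\A$.
\end{lemma}

\begin{proof}
It suffices to show that $L=\log(\phi/\phi(m))$ belongs to $\A$. We have $\phi(y+1)/\phi(y)=c_y/c_m\ge1$ for $y\ge m$, which settles orders $0$ and $1$. It remains to prove $\partial_v^kL\ge0$ for $k\ge2$ and real $y\ge m$.

By Gauss's multiplication formula, $\phi$ is a constant times $(c_*/c_m)^y\prod_{t=-1}^{D-2}\bigl(\Gamma(y-t/D)/\Gamma(y)\bigr)$. So
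\[
\partial_yL=\log\frac{c_*}{c_m}+\sum_{t=-1}^{D-2}\sum_{i\ge0}\Bigl(\frac1{y+i}-\frac1{y+i-t/D}\Bigr).
\]
Put $g(a)=(a/(y+a))^k$. Then $\partial_v^ky=k!\,y^{k+1}$ and $\partial_v^k\log(y+a)=(k-1)!\,y^k(1-g(a))$, so
\[
\frac{\partial_v^kL}{(k-1)!\,y^k}=ky\log\frac{c_*}{c_m}+\sum_{t=-1}^{D-2}\sum_{i\ge0}\bigl(g(i-t/D)-g(i)\bigr).
\]
By monotonicity of $c_y$ and telescoping,
\[
\log\frac{c_*}{c_m}\ge\log\frac{c_*}{c_y}=\sum_{t=-1}^{D-2}\sum_{i\ge0}\left(\log\Bigl(1+\frac1{y+i-t/D}\Bigr)-\log\Bigl(1+\frac1{y+i}\Bigr)\right).
\]
Consequently
\begin{equation}\label{eq:W}
\frac{\partial_v^kL}{(k-1)!\,y^k}\ge\sum_{i\ge0}\sum_{t=-1}^{D-2}\bigl(W(i-t/D)-W(i)\bigr),\qquad
W(a)=g(a)+ky\log\Bigl(1+\frac1{y+a}\Bigr).
\end{equation}
We check three properties of $W$, writing $u=y+a$ and $z=a/u$, and using $y\ge2$ and $k\ge2$.

\smallskip\noindent
(a) \emph{$W$ is decreasing on $[0,\infty)$.} There $u^2W'(a)/(ky)=z^{k-1}-u/(u+1)$, and $z^{k-1}\le z=1-y/u<u/(u+1)$.

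\smallskip\noindent
(b) \emph{$W(-b)\ge W(0)$ for $0\le b\le1$.} With $x=b/(y-b)\in[0,1]$,
\[
W(-b)-W(0)=(-x)^k+ky\log\Bigl(1+\frac x{y+1}\Bigr)\ge-x+\frac{kyx}{y+2}\ge0 .
\]

\smallskip\noindent
(c) \emph{$W$ is convex on $[-1/3,\infty)$.} Differentiation gives
\[
\frac{u^3W''(a)}{ky}=(k-1)z^{k-2}(1-z)-2z^{k-1}+2-\frac{3u+2}{(u+1)^2},
\]
and the last fraction is less than $3/(u+1)$. For $a\ge0$ the first term is nonnegative, and $2-2z^{k-1}\ge2y/u>3/(u+1)$. For $-1/3\le a<0$ we have $u\ge5/3$ and $-1/5\le z<0$. The last two terms then sum to at least $7/8$. The first two are nonnegative for even $k$, and sum to at least $-14/25$ for odd $k\ge3$.

\smallskip
Now fix $i$ in \eqref{eq:W}. The terms $t=\pm1$ have nonnegative sum by (c), as $D\ge3$. Each term with $t\ge2$ is nonnegative, by (a) if $i\ge1$ and by (b) if $i=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:sharp}}

By symmetry, assume that $k=r_d$ is the least entry of $\rr$. Write $\ell=\ell(\rr)$ and $s_i=r_i-k$, so that $\ell=k+s_1+\dots+s_D$. In $\sum_p(e_1-ce_d)^p$, collect the terms with $k-j$ factors $e_d$. This gives
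\begin{equation}\label{eq:coef}
a_\rr=\sum_{j=0}^k\frac{(-c)^{k-j}}{j!\,(k-j)!}\cdot\frac{(\ell+Dj)!}{\prod_{i=1}^D(s_i+j)!}.
\end{equation}
For $\rr=(m,\dots,m,1)$ we get $\ell=D(m-1)+1$ and $a_\rr=\ell!\,(c_m-c)/(m-1)!^D$. This proves the last assertion of the theorem and the necessity of $c<c_m$.

Conversely, let $c<c_m$ and $\ell>D(m-1)$. If $c\le0$, then \eqref{eq:coef} is positive, so assume $c>0$. Since $c_m$ is increasing, we may enlarge $m$ until $\ell=D(m-1)+1+h$ with $0\le h<D$. Put $b_i=s_i+1-m$, so that $\sum b_i=h+1-k$, and define
\[
f(y)=y^{1-k}c^{-y}\,\frac{\Gamma(Dy-D+2+h)}{\prod_{i=1}^D\Gamma(y+b_i)}.
\]
Comparing \eqref{eq:coef} with \eqref{eq:dd} shows that
\[
a_\rr=\frac{c^{m+k}}{m(m+1)\cdots(m+k)}\,[v_m,\dots,v_{m+k}]f .
\]
Because $1-k=\sum b_i-h$, we have the factorization
\[
f(y)=\Bigl(\frac{c_m}c\Bigr)^y\cdot\phi(y)\cdot\prod_{t=1}^h\bigl(D+(D-1-t)v\bigr)\cdot\prod_{i=1}^D\frac{y^{b_i}\Gamma(y)}{\Gamma(y+b_i)}.
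\]
The factor $y^b\Gamma(y)/\Gamma(y+b)$ equals $\prod_{t=0}^{b-1}(1-tv)^{-1}$ if $b\ge0$, and $\prod_{t=1}^{-b}(1+tv)$ if $1-m\le b<0$. So every factor in the two products is positive on $-1/m\le v<0$ and has nonnegative derivatives of all orders there. By Lemma~\ref{lem:phi}, we can therefore write $f=f_1f_2$, where $f_1\in\A$ is positive and $f_2=(c_m/c)^{-1/v}$. All derivatives of $f_2$ in $v$ are strictly positive. Now \eqref{eq:leibniz} gives
\[
[v_m,\dots,v_{m+k}]f\ge f_1(m)\,[v_m,\dots,v_{m+k}]f_2>0,
\]
and hence $a_\rr>0$. \qed

\subsection{Proof of Theorem~\ref{th:GRZ}}

If $c<c_*$, choose $m\ge2$ with $c<c_m$. By Theorem~\ref{th:sharp}, $a_\rr>0$ whenever $|\rr|>dD(m-1)$. If $c\ge c_*$, then $a_{m,\dots,m,1}<0$ for every $m\ge2$. This proves (i), and (ii) for $c<c_*$. For $c>c_*$ the diagonal takes both signs infinitely often, by~\cite[Theorem~9]{BMPS}.

For $c=c_*$ we have $q(x)=p(Dx)/D$, where
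\[
p(\xi)=\xi^d-d\xi+D .
\]
The root $\xi=1$ is double. Any other root satisfies $1+\xi+\dots+\xi^{d-1}=d$, which forces $|\xi|>1$. So $E=\{1/D\}$, $Q$ is not circular, and $\alpha^2q''(\alpha)=d$ at $\alpha=1/D$. For odd $d$, Theorem~\ref{th:asym} gives
\[
\delta_n\sim(-1)^{(d-3)/2}\,\frac{\Gamma(d/2-1)\,D^{D/2}}{\pi^{d/2}\,d^{\,d/2-1}}\cdot\frac{D^{dn}}{n^{d-2}},
\]
which has the asserted sign. For even $d$, apply \eqref{eq:cos} and Theorem~\ref{th:exact}, proved below. \qed

\section{Lacuna computations}\label{sec:lacuna}

\subsection{Proof of Theorem~\ref{th:drop}}

The parity mechanism is the one in~\cite{ABG,BMP}. The main theorem of~\cite{BMP} is stated for a torus meeting the variety in a single point, whereas ours also meets it along $d$ circles through each cone point. We give a direct argument.

Let $\U_\C=\{\uu\in\C^d:u_1\cdots u_d=1\}$. Blow up the cone points in $\C^*\times\U_\C$, and let $X$ be the smooth locus of the strict transform of $\{Q(s\uu)=0\}$. Near a cone point use the chart $\ww=\sigma\xx$. By \eqref{eq:local},
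\[
Q=\sigma^2\widetilde Q,\qquad \widetilde Q=\tfrac B2(1+\nu^2\,\xx\cdot\xx)+O(\sigma).
\]
The $\xx$-gradient of $\widetilde Q$ is nonzero on $\{\sigma=\widetilde Q=0\}$. Hence these points belong to $X$, and $\dd s\ne0$ on $X$ there. The form $\eta$ is a constant multiple of the Poincar\'e residue of
\[
\frac{\dd\sigma\wedge\dd\ww}{Q}=\frac{\sigma^{d-3}\,\dd\sigma\wedge\dd\xx}{\widetilde Q},
\]
so it extends holomorphically to these points.

The manifold $\CC$ maps smoothly into $X$; near its spheres the map is $(\tau,\vv)\mapsto(\sigma,\xx)=(\tau\xi,\vv/\xi)$. Its orientation is that of the form $\tau^{d-2}\,\dd\tau\wedge\dd\vv$, and extends across $\tau=0$ because $d$ is even. Thus $\CC$ defines a compact chain in $X$ whose boundary lies in $\{|s|=\rho_1\}$. Near this chain, $s^{-N}\eta$ is a holomorphic form of top degree, hence closed.

There are no simple minimal roots, so $\dd s\ne0$ at every point of the chain with $|s|=\rho$. Flow for a short time along the gradient of $|s|$, cut off outside a small neighborhood of this compact set. The flow fixes the boundary and moves the chain into $\{|s|\ge\rho'\}$ for some $\rho'\in(\rho,\rho_1)$, independently of $N$. By Stokes' theorem and \eqref{eq:residue}, $\delta_n=O((\rho')^{-dn})$. \qed

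\subsection{Proof of Theorem~\ref{th:exact}}

Let $d\ge4$ be even and $c=c_*$. Expanding $F_{c,d}=\sum_je_1^j/(1+ce_d)^{j+1}$ and extracting the diagonal gives
\begin{equation}\label{eq:Delta}
\Delta(Z):=\sum_n\delta_nD^{-dn}Z^n=\frac D{D+Z}\,\HH(t(Z)),\qquad t(Z)=\frac{d^dZ}{(D+Z)^d},
\end{equation}
where
\[
\HH(t)=\sum_{k\ge0}\frac{(dk)!}{k!^d\,d^{dk}}\,t^k={}_{d-1}F_{d-2}\Bigl(\tfrac1d,\dots,\tfrac{d-1}d;1,\dots,1;t\Bigr).
\]
We use two classical facts~\cite{Norlund}. First, $\HH$ satisfies a linear differential equation whose only finite singular points are $0$ and $1$. Second, since the parameter excess $(d-3)/2$ is not an integer, the principal branch on $\C\setminus[1,\infty)$ has the form
\begin{equation}\label{eq:at1}
\HH(t)=A_0(t)+(1-t)^{(d-3)/2}A_1(t)
\end{equation}
near $1$, with $A_0$ and $A_1$ holomorphic at $1$. By Stirling's formula the coefficients of $\HH$ are asymptotic to $\sqrt d\,(2\pi k)^{-(d-1)/2}$. Singularity analysis of \eqref{eq:at1} then identifies
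\begin{equation}\label{eq:A1}
A_1(1)=\sqrt d\,(2\pi)^{-(d-1)/2}\,\Gamma\bigl(\tfrac{3-d}2\bigr).
\end{equation}

We must find the dominant singularities of $\Delta$ and the branch of $\HH$ on which they are reached. Put
\[
\omega=e^{2\pi i/d},\qquad \psi(y)=\frac{D+y^d}{d\cdot y},
\]
so that $t(y^d)=\psi(y)^{-d}$, and the roots of $p$ are the solutions of $\psi=1$.

\begin{lemma}\label{lem:roots}
If $0<\arg y<\pi/d$ and $\psi(y)$ is real, then $0<\psi(y)<1$. The root $\zeta$ of Theorem~\ref{th:exact} exists, is unique, and satisfies $2\pi/d<\arg\zeta<3\pi/d$.
\end{lemma}

\begin{proof}
Let $y=Re^{i\theta}$ with $0<\theta<\pi$ and $\sin D\theta>0$. Then $\psi(y)$ is real exactly when $R^d=D\sin\theta/\sin D\theta$, and in that case
\[
\psi(y)=\frac{R^{d-1}\sin d\theta}{d\sin\theta}=\frac{D\sin d\theta}{R\,d\sin D\theta}.
\]
For $\theta<\pi/d$, the decrease of $\sin x/x$ on $(0,\pi)$ gives $R>1$ and then $0<\psi<1$. As $\theta$ runs from $2\pi/D$ to $3\pi/d$, the displayed value passes from $+\infty$ to $0$. So $p$ has a root with argument in this interval.

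Any nonreal root $\xi=Re^{i\theta}$ of $p$ has $R>1$, as noted earlier. The equation $|\xi|^d=|d\xi-D|$ reads
\[
2dD(1-\cos\theta)=(R^d-dR+D)(R^{d-1}+d-D/R).
\]
Both factors on the right are positive and increasing for $R>1$. Thus roots in the upper half-plane are strictly ordered in the same way by modulus and by argument. Hence $\zeta$ is unique and $\arg\zeta<3\pi/d$. Finally, $\im\zeta^d=d\im\zeta>0$, so $\arg\zeta$ lies in $(0,\pi/d)$ or $(2\pi/d,3\pi/d)$. The first interval is excluded because $\psi(\zeta)=1$.
\end{proof}

On the sector $S=\{-2\pi/d<\arg\psi<0\}$ define $H(\psi)=\HH(\psi^{-d})$, using the principal branch. For $d=5$, the continuation in the next proof is that of Candelas, de la Ossa, Green and Parkes~\cite{CDGP}.

\begin{lemma}\label{lem:cont}
The function $H$ extends holomorphically to $\Omega=\C\setminus\bigcup_l\omega^l[1,\infty)$, with $H(0)=0$. Moreover, $H(\psi)+D\,H(\omega^{-1}\psi)$ extends holomorphically to a neighborhood of $\psi=\omega$.
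\end{lemma}

\begin{proof}
For $\psi\in S$, let $w=-d^{-d}\psi^{-d}$, so that $\arg w=-\pi-d\arg\psi\in(-\pi,\pi)$. Barnes' integral representation is
\[
H(\psi)=\frac1{2\pi i}\int_{\re s=-1/(2d)}\frac{\Gamma(1+ds)\,\Gamma(-s)}{\Gamma(1+s)^{d-1}}\,w^s\,\dd s .
\]
For $|\psi|<1$, close the contour to the left. The residue at $s=-M/d$, for $M\ge1$, is
\[
\frac{(-1)^{M-1}\,\Gamma(M/d)^d}{d\,\Gamma(M)}\Bigl(\frac{\sin(\pi M/d)}\pi\Bigr)^{D}e^{i\pi M/d}\,d^M\psi^M .
\]
Since $\sin(\pi M/d)=e^{i\pi M/d}(1-\omega^{-M})/(2i)$, expanding $(1-\omega^{-M})^D$ gives
\begin{equation}\label{eq:binom}
H(\psi)=\sum_{l=0}^{D}(-1)^l\binom Dl\,U(\omega^{-l}\psi),\qquad
U(\psi)=\frac{-1}{d\,(2\pi i)^{D}}\sum_{M\ge1}\frac{\Gamma(M/d)^d}{\Gamma(M)}\,d^M\psi^M .
\end{equation}
On the open simplex $\Sigma=\{x_j>0,\ \sum x_j=1\}$, put $\mu=d\,(x_1\cdots x_d)^{1/d}\in(0,1]$. By Dirichlet's integral, the last series equals
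\[
\int_\Sigma\frac{\mu\psi}{1-\mu\psi}\,\frac{\dd x_1\cdots\dd x_{d-1}}{x_1\cdots x_d}.
\]
So $U$ is holomorphic on $\C\setminus[1,\infty)$, and \eqref{eq:binom} extends $H$ to $\Omega$. At $\psi=\omega$, the only singular term of $H(\psi)$ is $-D\,U(\omega^{-1}\psi)$, and the only singular term of $H(\omega^{-1}\psi)$ is $U(\omega^{-1}\psi)$.
\end{proof}

We now continue $\Delta$ along each ray from the origin. By conjugation it suffices to treat the closed upper half-plane. For small $Z=y^d$ with $\arg y=\theta\in(0,\pi/d]$ fixed, we have $\psi(y)\in S$, and \eqref{eq:Delta} reads
\begin{equation}\label{eq:DeltaH}
\Delta(Z)=\frac D{D+Z}\,H(\psi(y))=\frac{D}{d\cdot y}\cdot\frac{H(\psi(y))}{\psi(y)}.
\end{equation}

On the positive axis, $0<t(Z)<1$ except at $Z=1$, where $1-t$ has a double zero. By \eqref{eq:at1}, $\Delta$ continues holomorphically through $Z=1$. The differential equation then continues it along the rest of the axis.

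On the negative axis, $\psi(y)$ stays on the line $e^{-i\pi/d}\R$, which lies in $\Omega$ because $d$ is even. As $H(0)=0$, formula \eqref{eq:DeltaH} continues $\Delta$ along the whole axis.

On any other ray $t$ is finite and nonzero, so continuation can fail only where $t(Z)=1$. At such a point $Z=\xi^d$, where $\xi=(D+Z)/d$ is a nonreal root of $p$. By Lemma~\ref{lem:roots}, $\Delta$ is therefore holomorphic in a disk of radius greater than $|\zeta|^d$, slit radially outward from $Z_1=\zeta^d\notin\R$ and from $\overline{Z_1}$.

The ray to $Z_1$ has $\theta=\arg\zeta-2\pi/d\in(0,\pi/d)$. It reaches $Z_1$ at $y=\zeta/\omega$, where $\psi=\omega$. Along the way $\arg\psi=\arg(D+Z)-\theta$ increases strictly from $-\theta$ to $2\pi/d$. When it passes through $0$ we have $\psi<1$, by Lemma~\ref{lem:roots}. So $\psi$ stays in $\Omega$, and \eqref{eq:DeltaH} holds all the way to $Z_1$. Just before $Z_1$ we have $\omega^{-1}\psi\in S$, so $H(\omega^{-1}\psi)$ is the principal value of $\HH(t(Z))$. Lemma~\ref{lem:cont} and \eqref{eq:at1} now give
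\[
\Delta(Z)=-\frac{D^2}{D+Z}\,(1-t(Z))^{(d-3)/2}A_1(t(Z))+(\text{a function holomorphic at }Z_1).
\]
Here $D+Z_1=d\zeta$, and
\[
1-t(Z)=\kappa\,(1-Z/Z_1)\bigl(1+O(Z-Z_1)\bigr),\qquad \kappa=Z_1t'(Z_1)=D(\zeta^{-1}-1).
\]
Since $\kappa\notin\R$, the principal power factors accordingly along the ray. By \eqref{eq:A1} and singularity analysis \cite[Theorem~VI.5]{FS}, the point $Z_1$ contributes
\[
-\frac{D^2}{\sqrt d\,\zeta}\,\kappa^{(d-3)/2}\,(2\pi n)^{-(d-1)/2}\,\zeta^{-dn}\bigl(1+O(1/n)\bigr)
\]
to $\delta_nD^{-dn}$. Adding the conjugate contribution gives the formula of Theorem~\ref{th:exact}. The value of the upper limit follows from \eqref{eq:cos}. \qed

\end{document}
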